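\documentclass[preprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Light-flavor asymmetry of the $\Sigma$ sea from the Drell-Yan
process beyond leading order, with a single hyperon beam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the ratio $\bar u/\bar d$ in the $\Sigma$ can be determined
from Drell-Yan data taken with a $\Sigma^-$ beam alone, on hydrogen, at one
energy. All sea-sea, strange and gluon terms are kept, and no hyperon
distribution is modeled. The solution is in closed form at next-to-leading
order and extends recursively to every order. It rests on an identity: in
suitable variables the beam gluon enters the next-to-leading-order cross
section exactly as it enters deep inelastic scattering, at a scale and photon
polarization fixed by the target. With $\Sigma^\pm$ beams on protons and
deuterons, two bins in the target momentum fraction suffice.
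\end{abstract}

\maketitle

Deep inelastic scattering (DIS) \cite{NMC} and Drell-Yan experiments
\cite{NA51,E866,SeaQuest} have established that the proton contains more
$\bar d$ than $\bar u$. The pion cloud accounts naturally for this excess
\cite{Thomas83,Henley90}, and the hyperons provide a sharp test of that
explanation. Let $\bar r_\Sigma\equiv\bar u_\Sigma/\bar d_\Sigma$ refer to the
$\Sigma^+$. A meson cloud gives $\bar r_\Sigma<1$
\cite{AH,AHJT,AFH,Boros,Cao}, with an early estimate $\bar r_\Sigma\leq 1/2$,
whereas $SU(3)$ symmetry gives $\bar r_\Sigma\approx 4/3$ \cite{AHJT}.

Alberg and Henley \cite{AH}, later joined by Ji and Thomas \cite{AHJT},
proposed to obtain $\bar r_\Sigma$ from a ratio of the four Drell-Yan cross
sections for $\Sigma^\pm p$ and $\Sigma^\pm n$ at zero rapidity. Their
analysis omits sea-sea annihilation and represents the QCD corrections by a
common $K$ factor. Alberg, Falter and Henley \cite{AFH} noted that two beams
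on hydrogen give the difference $\bar d_\Sigma-\bar u_\Sigma$ at leading order
(LO), where the target sea is negligible. Both methods need a $\Sigma^+$ beam,
whose contamination is a serious obstacle \cite{Garvey}. Both also leave out
the gluons of the hyperon. These enter at next-to-leading order (NLO), are
unmeasured, and do not multiply the LO cross section by a common factor.

We find that all of these restrictions can be removed. The reaction
$\Sigma^-p\to l^+l^-X$, measured in seven bins of a suitably defined target
momentum fraction, determines the six quark and antiquark distributions of the
hyperon and its gluon distribution. The result for $\bar r_\Sigma$ is
Eq.~(\ref{main}), and its only inputs besides the data are $\alpha_s$ and the
proton distributions. We then return to the four reactions of Ref.~\cite{AH}
and construct an NLO ratio, Eq.~(\ref{two}), which requires no knowledge of
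gluons or strange quarks in either hadron.

Each distribution below includes both valence and sea, and is defined in the
$\overline{\rm MS}$ scheme at a fixed scale $\mu$, with
$a=\alpha_s(\mu)/2\pi$. We use leading-twist factorization \cite{CSS} for
unpolarized hadrons with three light flavors, and take the distributions to be
smooth and to vanish as a power at $x=1$. The subscript $\Sigma$ refers to the
$\Sigma^+$, from which the $\Sigma^-$ is obtained by $u\leftrightarrow d$. For
$\Sigma^-p$ we list the beam distributions $q_i$, their squared charges
$e_i^2$, and their charge-weighted partners $f_i$ in the target:
\begin{align}
(q_i)&=(\bar d_\Sigma,\bar u_\Sigma,\bar s_\Sigma,d_\Sigma,u_\Sigma,s_\Sigma),
& (e_i^2)&=\tfrac19(4,1,1,4,1,1),\nonumber\\
(f_i)&=\tfrac19(4u_p,d_p,s_p,4\bar u_p,\bar d_p,\bar s_p),
& F&=\textstyle\sum_i f_i .
\end{align}
We write $(c\otimes q)(x)=\int_x^1(dz/z)\,c(z)\,q(x/z)$. Similarly $C*(qf)$
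is the double convolution of a kernel $C(z,z')$ with $q(x)f(x')$.

Consider a lepton pair of momentum $k$, mass $M$, transverse momentum $k_T$
and c.m.\ rapidity $y$, produced at squared energy $S=2P_\Sigma\cdot P_N$. In
place of the usual $Me^{\pm y}/\sqrt S$ we bin the events in
\begin{equation}
x=\frac{M^2}{2P_\Sigma\cdot k},\qquad
x'=\frac{P_\Sigma\cdot k}{P_\Sigma\cdot P_N}
=\sqrt{\frac{M^2+k_T^2}{S}}\;e^{-y},
\label{vars}
\end{equation}
so that $M^2=xx'S$. These are the crossed versions of the standard variables
of semi-inclusive DIS \cite{AEMP}; see Ref.~\cite{SV} for crossing between the
two processes. For partons of momenta $\xi P_\Sigma$ and $\xi'P_N$ the
corresponding variables are exactly $z=x/\xi$ and $z'=x'/\xi'$. We integrate
over $k_T$ and the lepton angles, and let $\sigma(x,x')$ be the cross section
per unit $x$ and $x'$ divided by $4\pi\alpha^2/9M^2$. Then
\begin{align}
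\sigma&=\sum_i q_i(x)f_i(x')+a\,C_{gq}*(g_\Sigma F)+a\,\sigma_q[q]+O(a^2),
\label{fact}\\
\sigma_q[q]&=\sum_i\left[C_{q\bar q}*(q_if_i)+e_i^2\,C_{qg}*(q_i\,g_p)\right].
\end{align}

To find the kernels we start from the known $O(\alpha_s)$ matrix elements in
$4-2\epsilon$ dimensions \cite{AEM}. Let $\hat s$ be the squared partonic
energy, $t=(\xi P_\Sigma-k)^2$ and $u=(\xi'P_N-k)^2$. Then
\begin{equation}
M^2=zz'\hat s,\quad t=-z'(1-z)\hat s,\quad u=-(1-z')\hat s,\quad
k_T^2=\frac{(1-z)(1-z')}{z}M^2 .
\label{kin}
\end{equation}
Each invariant is a function of $z$ times a function of $z'$, which is the
reason for the choice (\ref{vars}). We normalize to the Born term and remove
the factor $a(4\pi)^\epsilon/\Gamma(1-\epsilon)$. Since
$dM^2dt=\hat s^2z'\,dz\,dz'$, real emission contributes
$(\mu^2/k_T^2)^\epsilon z'A$, with
\begin{align}
A_{q\bar q}&=C_F\left[(1-\epsilon)\left(\frac tu+\frac ut\right)
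+\frac{2M^2\hat s}{tu}-2\epsilon\right],\nonumber\\
A_{gq}&=-\frac12\left[\frac{\hat s}{u}+\frac{u}{\hat s}
+\frac{2}{1-\epsilon}\left(\frac{M^2t}{\hat su}-\epsilon\right)\right].
\end{align}
Here $C_F=4/3$, and $A_{qg}$ is $A_{gq}$ with $t\leftrightarrow u$. The
virtual term is
$C_F(\mu^2/M^2)^\epsilon(-2/\epsilon^2-3/\epsilon-8+\pi^2)\,\delta\,\delta'$,
where $\delta=\delta(1-z)$ and a prime on a kernel means $z\to z'$. Define
\begin{equation}
P(z)=\tfrac12-z(1-z),\qquad N=z'^2(1-z)^2+(1-z')^2+2zz' .
\end{equation}
Apart from terms which do not contribute as $\epsilon\to0$, Eq.~(\ref{kin})
gives
\begin{align}
z'A_{q\bar q}&=C_F\,\frac{N-\epsilon(1-zz')^2}{(1-z)(1-z')},\qquad
z'A_{gq}=z'+z'^3\,\frac{P(z)-\epsilon z(1-z)}{1-z'},\nonumber\\
z'A_{qg}&=z'(1-z')+\tfrac12z'^2(1-z)+\frac{P(z')-\epsilon z'(1-z')}{1-z}.
\end{align}
We expand $(1-z)^{-1-\epsilon}=-\delta/\epsilon+D_0-\epsilon D_1+\dots$, with
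$D_n=[\ln^n(1-z)/(1-z)]_+$, and likewise for $z'$. The double pole cancels
against the virtual term. The single poles are proportional to the splitting
functions $P$ and $C_Fp$, where $p=(1+z^2)D_0+\frac32\delta$, and are removed
by $\overline{\rm MS}$ subtraction. With $L=\ln(xx'S/\mu^2)$ we are left with
\begin{align}
C_{gq}={}&\delta'\left[P(z)\left(L+\ln\frac{1-z}{z}\right)+z(1-z)\right]
+P(z)\,z'^3D_0'+z',\label{Cgq}\\
C_{qg}={}&\delta\left[P(z')\bigl(L+\ln(1-z')\bigr)+z'(1-z')\right]\nonumber\\
&+P(z')D_0+z'(1-z')+\tfrac12z'^2(1-z),\label{Cqg}\\
C_{q\bar q}/C_F={}&(\pi^2-8)\,\delta\,\delta'+ND_0D_0'
+\delta\left[(1+z'^2)D_1'+1-z'+Lp'\right]\nonumber\\
&+\delta'\left[(1+z^2)\left(D_1-\frac{\ln z}{1-z}\right)+1-z+Lp\right].
\label{Cqq}
\end{align}
As a check, set $L=0$ and integrate at fixed $\tau=zz'$. Equations (\ref{Cgq})
and (\ref{Cqg}) both give the inclusive coefficient
$P(\tau)\ln[(1-\tau)^2/\tau]+\frac14+\frac32\tau-\frac74\tau^2$. The integrals
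of Eq.~(\ref{Cqq}) with weights $1$ and $zz'$ are $\frac43\pi^2-\frac72$ and
$\frac43\pi^2+\frac{13}{18}$, again as in the inclusive cross section
\cite{HNM}.

Each kernel is a finite sum of beam factors times target factors. This is not
so for the rapidity distribution \cite{Kubar}, whose kernels contain
denominators $z+z'$. Moreover, the beam factors in $C_{gq}$ are familiar. The
gluon coefficients of the DIS structure functions $F_T=F_2-F_L$ and $F_L$ are,
per quark or antiquark \cite{FP},
\begin{equation}
c_T=P(z)\left(\ln\frac{1-z}{z}-1\right)+z(1-z),\qquad c_L=2z(1-z).
\end{equation}
Because $c_L+2P=1$, Eq.~(\ref{Cgq}) is equivalent to
\begin{equation}
C_{gq}=\delta'\,c_T(z)+z'\,c_L(z)
+\left[(L+1)\delta'+z'^3D_0'+2z'\right]P(z).
\label{identity}
\end{equation}
For any target function $f$ we therefore have
\begin{equation}
a\,C_{gq}*(g_\Sigma f)=f(x')\,G_T(x)+\Lambda[f]\,G_L(x)+\Omega[f]\,G_P(x),
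\label{gluon}
\end{equation}
where $G_{T,L}=a\,c_{T,L}\otimes g_\Sigma$, $G_P=aP\otimes g_\Sigma$, and
\begin{equation}
\Lambda[f]=\int_{x'}^1dz\,f(x'/z),\qquad
\Omega[f]=(L+1)f+2\Lambda[f]+(z^3D_0)\otimes f .
\label{LO}
\end{equation}

To see what this means, write the NLO combination measured in DIS at photon
polarization $\lambda$ as $F_T+\lambda F_L=x\sum_ie_i^2q_i^\lambda(x,Q^2)$.
Here \cite{FP}
\begin{align}
q^\lambda(x,Q^2)={}&q+a\,h\otimes q+G_T+\lambda G_L+\ln(Q^2/\mu^2)\,G_P,
\label{DIS}\\
h/C_F={}&(1+z^2)\left(D_1-\frac{\ln z}{1-z}\right)-\frac32D_0+3+2\lambda z
\nonumber\\
&-\left(\frac92+\frac{\pi^2}{3}\right)\delta+p\ln\frac{Q^2}{\mu^2}.
\nonumber
\end{align}
By Eq.~(\ref{gluon}), a target parton with distribution $f$ sees precisely the
gluon terms of Eq.~(\ref{DIS}), with
\begin{equation}
\lambda=\Lambda[f]/f,\qquad \ln(Q^2/\mu^2)=\Omega[f]/f .
\label{match}
\end{equation}
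Neither quantity depends on the structure of the beam. If $f$ is positive and
decreasing, then $0<\lambda\leq1-x'$, which is a physical polarization. For
example, $f=(1-x')^3$ at $x'=1/2$ gives
$\lambda=\frac{17}{2}-12\ln2\approx0.18$ and
$Q=\frac12Me^\lambda\approx0.60M$. Defining quark distributions through DIS
goes back to Ref.~\cite{AEM}, where the use of $F_2$ leaves a gluon term in
the Drell-Yan cross section. Matching scales between observables is the idea
of commensurate scale relations \cite{BL}. Here the two parameters $\lambda$
and $Q$ remove the whole gluon term, for every $x$ and every $g_\Sigma$.

We now solve for the hyperon distributions. Let $\sigma_j(x)=\sigma(x,x_j')$
be measured at seven values $x_j'$; for bins of finite width each target
function is averaged over the bin. Form the $7\times7$ matrix
\begin{equation}
{\cal M}_{ji}=f_i(x_j')\quad(i\leq6),\qquad
{\cal M}_{j7}=\Omega[F](x,x_j').
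\end{equation}
Changing $x$ or $S$ adds a multiple of $F=\sum_if_i$ to the last column, so
$\det{\cal M}$ depends on neither.

The bins can be chosen so that $\det{\cal M}\neq0$ under two conditions on the
proton. The first is that the six $f_i$ are linearly independent, which is
needed to separate the six $q_i$ even at LO.\footnote{If one takes
$s_p=\bar s_p$, two columns merge. Six bins then suffice, and
$s_\Sigma+\bar s_\Sigma$ replaces the two strange distributions everywhere,
including $\sigma_q$.} The second is that near $x'=1$ the $f_i$ are
nonnegative and $F$ is positive and decreasing. In that region
$\Lambda[F]\leq(1-x')F$, and
\begin{equation}
(z^3D_0)\otimes F=F(x')\ln(1-x')
+\int_{x'}^1dz\,\frac{z^2F(x'/z)-F(x')}{1-z}\leq F(x')\ln(1-x').
\end{equation}
Hence $\Omega[F]/F\to-\infty$ as $x'\to1$. Every linear combination of the
$f_i$ is bounded there by a constant times $F$, so $\Omega[F]$ is not such a
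combination. The seven functions are thus independent, and there are seven
points at which their determinant is nonzero. If the $f_i$ are analytic for
$0<x'<1$, as in the usual parametrizations, then so is $\Omega[F]$. The
determinant is then a nonzero analytic function of the $x_j'$. Almost every
choice of points will do, within any interval, and no data near $x'=1$ are
required.

Let $w={\cal M}^{-1}$. By Eq.~(\ref{fact}), the functions
$q_i^{(0)}=\sum_jw_{ij}\sigma_j$ equal $q_i$ up to $O(a)$. They may therefore
be used in the term $a\sigma_q$, and we construct from the data
\begin{equation}
Y_i(x)=\sum_{j=1}^7w_{ij}
\left\{\sigma_j(x)-a\,\sigma_q[q^{(0)}](x,x_j')\right\}.
\label{Y}
\end{equation}
The sum $\sum_jw_{ij}F(x_j')$ is $1$ for $i\leq6$ and $0$ for $i=7$. With
$\lambda_i=\sum_jw_{ij}\Lambda[F](x_j')$, Eqs.~(\ref{fact}) and (\ref{gluon})
give, up to $O(a^2)$,
\begin{equation}
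Y_i=q_i+G_T+\lambda_iG_L\quad(i\leq6),\qquad Y_7=G_P+\lambda_7G_L .
\label{system}
\end{equation}

The last equation contains only the gluon. The seventh row of $w$ does not
depend on $x$, so $\kappa\equiv2-4\lambda_7$ is a constant. The kernel acting
on $ag_\Sigma$ is $P+\lambda_7c_L=\frac12[1-\kappa z(1-z)]$, with moments
\begin{equation}
\int_0^1dz\,z^{n-1}(P+\lambda_7c_L)=\frac{(n-n_+)(n-n_-)}{2n(n+1)(n+2)},
\label{mom}
\end{equation}
where $n_\pm$ are the roots of $n^2+(3-\kappa)n+2$. Kernels of this kind can
be inverted explicitly, as Block, Durand and McKay did for the evolution of
$F_2$ \cite{BDM}. Introduce the real function
\begin{equation}
\rho(z)=\frac{n_+z^{-n_+}-n_-z^{-n_-}}{n_+-n_-},
\end{equation}
understood as a limit if $n_+=n_-$. For large $n$ its moments are
$\rho_n=n/[(n-n_+)(n-n_-)]$, and the reciprocal of Eq.~(\ref{mom}) is
$2n(1+\kappa\rho_n)$. Since $Y_7(1)=0$, the factor $n$ acts on $Y_7$ as
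$-x\,d/dx$. The moments of $c_L$ are $2/[(n+1)(n+2)]$. It follows, for any
$\kappa$, that
\begin{equation}
a\,g_\Sigma=(\delta+\kappa\rho)\otimes\left(-2x\frac{dY_7}{dx}\right),
\qquad G_L=4\,\rho\otimes Y_7 .
\label{g}
\end{equation}
This fixes $G_T=c_T\otimes ag_\Sigma$ as well, and Eq.~(\ref{system}) then
gives all six $q_i$. In particular,
\begin{equation}
\bar r_\Sigma(x)=\frac{Y_2-4\lambda_2\,\rho\otimes Y_7-G_T}
{Y_1-4\lambda_1\,\rho\otimes Y_7-G_T}+O(a^2).
\label{main}
\end{equation}
The numerator and denominator are linear in the seven cross sections, so the
luminosity cancels. Only data at momentum fractions $\geq x$ enter, so no
extrapolation to small $x$ is involved. Isospin symmetry has been used only to
express the $\Sigma^-$ distributions in the notation of the $\Sigma^+$.

Six bins which separate the quarks at LO would not be enough. With the inverse
of their $6\times6$ matrix, any change $\Delta g$ of the gluon can be hidden,
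up to $O(a^2)$, by shifts $\Delta q_i=-a(c_T+b_i)\otimes\Delta g$, where each
$b_i$ is a combination of $c_L$ and $P$. The resulting change in
$\bar r_\Sigma$ has the kernel
$(1-\bar r_\Sigma)c_T+b_2-\bar r_\Sigma b_1$. This cannot vanish when
$\bar r_\Sigma\neq1$, because $c_T$ alone is unbounded at $z=1$.

Seven bins, on the other hand, suffice at every order. Collect the unknowns in
$\phi=(q_1,\dots,q_6,ag_\Sigma)$ and write the seven cross sections as
$\sigma=B_0\phi+\sum_{m\geq1}a^mB_m\phi$. Here $B_0$ consists of the Born term
and Eq.~(\ref{gluon}). The operator $B_m$ contains the $O(a^m)$ kernels for a
beam quark and the $O(a^{m+1})$ kernels for a beam gluon. The matrix $w$ and
Eqs.~(\ref{system}) and (\ref{g}) provide $B_0^{-1}$, which is independent of
$a$. Starting from $\phi^{(0)}=B_0^{-1}\sigma$, let
\begin{equation}
\phi^{(r+1)}=B_0^{-1}\Bigl[\sigma-\sum_{m\geq1}a^mB_m\phi^{(r)}\Bigr].
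\end{equation}
Then $\phi-\phi^{(r+1)}=-B_0^{-1}\sum_ma^mB_m(\phi-\phi^{(r)})$, so each step
gains a power of $a$. Omitting the kernels beyond $O(a^r)$ changes the bracket
by $O(a^{r+1})$. Thus the kernels through $O(a^r)$ determine $\bar r_\Sigma$
with an error $O(a^{r+1})$. As usual in perturbative QCD, this is a statement
about formal series.

If both beams and a deuteron target are available, the gluon need not be
extracted at all. We now assume charge symmetry for nucleons and hyperons, and
that the neutron cross sections have been obtained from the deuteron. Let
$T=u_p-d_p$, $\bar T=\bar u_p-\bar d_p$, and
$\Delta^\pm=\sigma(\Sigma^\pm p)-\sigma(\Sigma^\pm n)$. The strange quarks and
the target gluon cancel in $\Delta^\pm$. Define $W_u$ and $W_d$ by
$9\Delta^+=4W_u-W_d$ and $9\Delta^-=4W_d-W_u$, that is,
\begin{equation}
W_u=\tfrac35(4\Delta^++\Delta^-),\qquad W_d=\tfrac35(\Delta^++4\Delta^-).
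\end{equation}
Since $F_p-F_n=\frac13(T+\bar T)$, we find for $q=u,d$
\begin{equation}
W_q=(\delta\,\delta'+aC_{q\bar q})*(\bar q_\Sigma T+q_\Sigma\bar T)
+a\,C_{gq}*[g_\Sigma(T+\bar T)]+O(a^2).
\label{W}
\end{equation}
Take two bins with different values of $\bar T/T$. At LO they determine
$\bar q_\Sigma$ and $q_\Sigma$. We use these values to subtract the
$C_{q\bar q}$ term, as in Eq.~(\ref{Y}), and call the result
$\widetilde W_q$. The combination
\begin{equation}
\langle f\rangle\equiv
\frac{f(x_1')\bar T(x_2')-f(x_2')\bar T(x_1')}
{T(x_1')\bar T(x_2')-T(x_2')\bar T(x_1')}
\end{equation}
has $\langle T\rangle=1$ and $\langle\bar T\rangle=0$. By Eq.~(\ref{gluon}),
\begin{equation}
\langle\widetilde W_q\rangle
=\bar q_\Sigma+G_T+\lambda G_L+\ln(Q^2/\mu^2)\,G_P+O(a^2),
\end{equation}
where $\lambda=\langle\Lambda[T+\bar T]\rangle$ and
$\ln(Q^2/\mu^2)=\langle\Omega[T+\bar T]\rangle$ are the same for both flavors.
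Comparison with Eq.~(\ref{DIS}) gives
\begin{equation}
\frac{(\delta+ah)\otimes\langle\widetilde W_u\rangle}
{(\delta+ah)\otimes\langle\widetilde W_d\rangle}
=\frac{\bar u_\Sigma^\lambda(x,Q^2)}{\bar d_\Sigma^\lambda(x,Q^2)}+O(a^2),
\label{two}
\end{equation}
with $Q^2$ in $h$ held at its value for the given $x$. The right side is
$\bar r_\Sigma$ in the DIS scheme defined by $F_T+\lambda F_L$, at a known
scale. The $\overline{\rm MS}$ asymmetry follows directly:
$\bar d_\Sigma-\bar u_\Sigma=\langle\widetilde W_d-\widetilde W_u\rangle
+O(a^2)$.

The second bin is necessary even at LO. At a single point $(x,x')$, the shifts
\begin{equation}
\Delta\bar u_\Sigma=\Delta\bar d_\Sigma=-c\,\bar T,\qquad
\Delta u_\Sigma=\Delta d_\Sigma=c\,T
\end{equation}
add the same amount, $\frac59c\,(u_p\bar d_p-d_p\bar u_p)$, to all four cross
sections. A shift of $s_\Sigma$ cancels it. No function of those four numbers
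can therefore give $\bar r_\Sigma$ without a further assumption such as
$d_\Sigma=\bar d_\Sigma$, which need not hold in a meson cloud \cite{Cao}.

We can also find the error made by omitting sea-sea annihilation. With
$\bar r_p=\bar u_p/\bar d_p$, the ratio of Ref.~\cite{AH} is
\begin{equation}
R=\frac{\sigma(\Sigma^+p)-\sigma(\Sigma^-n)
+\bar r_p[\sigma(\Sigma^-p)-\sigma(\Sigma^+n)]}{\Delta^++4\Delta^-}.
\end{equation}
At LO its denominator is $\frac53(\bar d_\Sigma T+d_\Sigma\bar T)$, and its
numerator is
$\frac13[\bar u_\Sigma(u_p-\bar r_pd_p)-\bar d_\Sigma(d_p-\bar r_pu_p)
-d_\Sigma\bar d_p(1-\bar r_p^2)]$. Hence
\begin{equation}
R=\frac{1+\bar r_p}{5}
-\frac{(1-\bar r_\Sigma)(u_p-\bar r_pd_p)}
{5\,(T+\bar T\,d_\Sigma/\bar d_\Sigma)} .
\end{equation}
The formula of Ref.~\cite{AH} has the valence difference $T-\bar T$ in the
last denominator. It thus overestimates $1-\bar r_\Sigma$ by the factor
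$(T-\bar T)/(T+\bar T\,d_\Sigma/\bar d_\Sigma)$. If $d_\Sigma=\bar d_\Sigma$
and $\bar d_p-\bar u_p$ is one sixth of the valence difference, as is roughly
the case near $x'=0.1$, this factor is $3/2$.

For a 600 GeV beam and $x=0.1$, the range $0.15\leq x'\leq0.7$ corresponds to
$4.1\leq M\leq8.9$ GeV, between the $\psi'$ and the $\Upsilon$. The
convolutions also involve larger $x$, where the continuum must be separated
from the $\Upsilon$ peaks. The sensitivity of a single beam is easily seen at
LO where the target sea is small. There
$\sigma(\Sigma^-p)/\sigma(\Sigma^-n)\approx
(4u_p+\bar r_\Sigma d_p)/(4d_p+\bar r_\Sigma u_p)$. For $u_p/d_p=3$ this is
$2.27$ if $\bar r_\Sigma=1/2$ and $1.67$ if $\bar r_\Sigma=4/3$.

We have not evaluated the weights $w_{ij}$ with fitted proton distributions,
and we give no estimate of the luminosity required. The weights multiply the
experimental errors, as well as the neglected higher-order and power
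corrections. They are likely to be large for hydrogen alone, where the flavors
and the gluon are distinguished only by their shapes in $x'$. Any of the seven
bins may instead be taken on deuterium, with the deuteron distributions in
that row, provided that $\det{\cal M}\neq0$. Equation (\ref{two}) requires no
such separation of the gluon, and no derivative of the data.

A $\Sigma^-$ beam is therefore sufficient in principle to decide between the
meson cloud and $SU(3)$, with the QCD corrections calculated rather than
assumed to cancel. Since Eqs.~(\ref{identity})--(\ref{g}) use no property of
the beam hadron, they apply equally to the sea and gluon distributions of
pions, kaons and other hyperons.

\end{document}
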